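\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\End}{\mathcal{E}nd}
\newcommand{\Hom}{\mathcal{H}om}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hit}{\operatorname{Hit}}
\newcommand{\Id}{\operatorname{Id}}
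\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}

\title{The Hitchin Connection from Two Theta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baier, Bolognesi, Martens and Pauly that the Hitchin connection in rank $r$ and level $k$ exists, and is unique, in every characteristic not dividing $2r(r+k)$. The heat operator is written down on the complement of a theta divisor, and the residue theorem shows that the formulas for two such divisors agree. No trace complex and no vanishing of higher cohomology on the moduli space is needed. We also prove flatness, now including characteristic $3$.
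\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\cC\to S$ be a family of smooth projective curves, $\pi:\cM\to S$ the relative moduli space of stable rank $r$ bundles with trivial determinant, and $\cL$ the theta line bundle. Over the complex numbers, Hitchin \cite{hitchin:1990} used a heat operator on $\cL^k$ to define a flat projective connection on $\pi_*\cL^k$. Baier, Bolognesi, Martens and Pauly \cite[Theorems 4.8.1 and 4.8.2]{bbmp} proved its existence and uniqueness in every characteristic $p$ not dividing $2r(r+k)$, and its flatness when moreover $p\neq 3$.

Their proof goes by obstruction theory, following van Geemen and de Jong \cite{vgdj}. A first obstruction lies in $R^1\pi_*T_{\cM/S}$. They show that it vanishes by determining the Atiyah algebroid of $\cL$ from the trace complex of Beilinson and Schechtman \cite{bs}, its Bloch--Esnault variant, and a comparison between the complexes of a bundle and of its endomorphism bundle. A second obstruction lies in $R^1\pi_*\cO_\cM$, and is removed by computing $R^1$ of the structure sheaf of the Higgs moduli space.

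In this paper we replace all of this by a formula. A line bundle $F$ of degree $g-1$ on the curves gives a section $s$ of $\cL$. Where $s\neq0$, two Taylor coefficients of the Szeg\H{o} kernel attach to each vector field $\theta$ on $S$ a lift $v$ of $\theta$ and a function $H$. In the trivialisation $s^k$, the heat operator is
\[
v+\frac{1}{2(r+k)}\Big(\Delta_s+k\dv_s v-2k(k+2r)H\Big).
\]
Here $\dv_s$ is the divergence for the relative volume form $s^{-2r}$, and $\Delta_s$ is the Laplacian formed from this divergence and the Hitchin symbol. If $F$ is replaced by $F(y-x)$, then $s$ is multiplied by the determinant of an $r\times r$ matrix. Differentiating this determinant with the residue theorem shows that the operator changes only by a function on $S$. The two theta divisors meet in codimension two, so the operator is regular everywhere.

Uniqueness and flatness both follow from one further fact: on a fibre of $\pi$, every global differential operator of order at most two on $\cL^k$ is constant.

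\subsection{}
Several of the ingredients are known, at least in characteristic zero. The idea of lifting vector fields from $S$ by means of connections on the bundles, and of comparing these with connections on $\cL$, is due to Faltings \cite{faltings:1993}; see also \cite{ramadas:1998}. The relations between non-abelian theta functions and Szeg\H{o} kernels go back to Fay \cite{fay:1992}.

The closest earlier work is that of Ben-Zvi and Biswas \cite{bzb}. They show over $\mathbb{C}$ that the determinant of the Szeg\H{o} kernel is a ratio of theta functions, and that its expansion along the diagonal gives the logarithmic derivative of the theta function, also when the curve moves. Our formulas \eqref{eq:det} and \eqref{eq:variation} are versions of these two results. The second becomes elementary because we only differentiate a ratio. For related comparisons of torsors of connections, see \cite{bh}. Formula \eqref{eq:fay} is the matrix form of Fay's trisecant identity (cf.\ \cite{polishchuk}). The function $H$ is a coordinate form of the quadratic map of \cite{bzb2}, which arises in the work of Ben-Zvi and Frenkel \cite{bzf} as a classical limit of heat operators. The use of Prym varieties in the appendix is Hitchin's idea \cite{hitchin:1987,hitchin:1990}, and the dimension count there is modelled on those of Laumon \cite{laumon} and Faltings \cite{faltings:1993}. We prove what we need from these works.

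What we have not found in the literature is Proposition \ref{prop:glue}, which builds the whole operator at level $k$ from the classical data $(v,H)$, and the resulting construction from two charts. Since the term of order zero is explicit, no obstruction group has to be computed. We also do without the trace complexes of \cite{suntsai,bbmp,bmw} and the vertex algebras of \cite{bzf}. The results we quote are the standard facts on the moduli space listed in Section \ref{sec:facts}, which are also taken as known in \cite{bbmp}, and textbook facts on curves, deformations and abelian varieties.

\subsection{}
Section \ref{sec:heat} recalls heat operators and proves the gluing criterion. Section \ref{sec:main} defines $v$ and $H$, states how they depend on $F$ (Theorem \ref{thm:key}), and deduces the main results, Theorems \ref{thm:exist} and \ref{thm:flat}. Theorem \ref{thm:key} is proved in Section \ref{sec:proof}. Appendix \ref{app} treats global differential operators; it is used only for uniqueness and flatness, and through uniqueness for patching over $S$.

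\subsection{}
We work over an algebraically closed field $\Bbbk$, and fix integers $r\geq2$ and $k\geq1$ such that $2r(r+k)\neq0$ in $\Bbbk$. We divide by $2$ when handling symbols and Taylor expansions of order two. We divide by $r$ when taking trace-free parts, and in the appendix. The factor $r+k$ is the denominator of the formula above. Characteristic $3$ plays no special role.

\section{Heat operators in a trivialisation}\label{sec:heat}

In this section $\pi:\cM\to S$ is any smooth surjective morphism of smooth varieties.

\subsection{Heat operators and connections}
For a line bundle $L$ on $\cM$, let $\cD^{(i)}_{\cM}(L)$ be the sheaf of differential operators of order at most $i$, and $\cD^{(i)}_{\cM/S}(L)$ the subsheaf of $\cO_S$-linear ones. The sheaf
\[
\cW(L)=\cD^{(1)}_{\cM}(L)+\cD^{(2)}_{\cM/S}(L)
\]
is a locally free left $\cO_\cM$-module. It has symbol maps $\sigma_S$ to $\pi^*T_S$ and $\sigma_2$ to $\Sym^2T_{\cM/S}$, normalised as in \cite{bbmp}:
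\[
\sigma_S(D)f=[D,f]\quad(f\in\cO_S),\qquad
\sigma_2(D)(df_1,df_2)=[[D,f_1],f_2]\quad(f_i\in\cO_\cM).
\]
The kernel of $\sigma_S$ is $\cD^{(2)}_{\cM/S}(L)$.

\begin{definition}[{\cite[\S2.3]{vgdj}}]
A \emph{projective heat operator} on $L$ is an $\cO_S$-linear map $D:T_S\to\pi_*\cW(L)/\cO_S$ with $\sigma_S(D(\theta))=\theta$ for all $\theta$. Its \emph{symbol} is $\sigma_2\circ D$.
\end{definition}

If $\pi_*L$ is locally free, letting $D(\theta)$ act on sections defines a projective connection on it. This connection is flat if $[D(\theta_1),D(\theta_2)]=D([\theta_1,\theta_2])$ modulo $\cO_S$.

\subsection{Change of generator}
Let $\cL$ be a line bundle with an isomorphism $K_{\cM/S}\cong\cL^{-2r}$. Let $G$ be a section of $\Sym^2T_{\cM/S}$, viewed as a symmetric map $\Omega^1_{\cM/S}\to T_{\cM/S}$. A \emph{lift} of a vector field $\theta$ on $S$ is a local vector field $v$ on $\cM$ that projects to $\theta$. Lifts, and in particular vertical fields, act on $K_{\cM/S}$ by Lie derivative. For a local generator $s$ of $\cL$, define $\dv_s$ and $\Delta_s$ by
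\[
\Lie_v(s^{-2r})=(\dv_sv)\,s^{-2r},\qquad \Delta_sf=\dv_s(G\,df),
\]
where $d$ is the relative differential. Then $\sigma_2(\Delta_s)=2G$. For a unit $u$ we write $v\log u=v(u)/u$ and $d\log u=du/u$.

\begin{lemma}
Let $s'=us$ be a second generator, and put $Y=G\,d\log u$. Then
\begin{align}
\dv_{s'}v&=\dv_sv-2r\,v\log u,\label{eq:div}\\
u^{-k}\circ\Delta_s\circ u^k&=\Delta_{s'}+2(r+k)Y+k\dv_sY+k^2\,Y\log u.\label{eq:lap}
\end{align}
\end{lemma}

\begin{proof}
The first formula is the Leibniz rule. As $G$ is symmetric, $(G\,df)\log u=Yf$, and so $\Delta_s=\Delta_{s'}+2rY$. For the second formula, apply $\dv_s$ to $G\,d(u^kf)=u^k(G\,df+kfY)$, using that $\dv_s(fX)=f\dv_sX+Xf$ for vertical $X$.
\end{proof}

\subsection{A gluing criterion}
Given a generator $s$, a lift $v$ of $\theta$ and a function $H$, define a local section of $\cW(\cL^k)$ by
\begin{equation}\label{eq:D}
D_{s,v,H}(fs^k)=\left(vf+\frac{\Delta_sf+k(\dv_sv)f-2k(k+2r)Hf}{2(r+k)}\right)s^k.
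\end{equation}
Its symbols are $\sigma_S=\theta$ and $\sigma_2=G/(r+k)$.

\begin{proposition}\label{prop:glue}
Let $(s',v',H')$ be a second such triple, with $s'=us$. If
\[
v'-v=G\,d\log u\qquad\text{and}\qquad\tfrac12(v+v')\log u=H-H',
\]
then $D_{s,v,H}=D_{s',v',H'}$.
\end{proposition}

\begin{proof}
Write both operators in the trivialisation $s'^k$; for the first this means conjugating by $u^k$. By \eqref{eq:lap} and $v'=v+Y$, their difference is a function. Multiplied by $2(r+k)$, this function is
\[
2k(r+k)\,v\log u+k^2\,Y\log u+k\big(\dv_sY+\dv_sv-\dv_{s'}v'\big)-2k(k+2r)(H-H').
\]
By \eqref{eq:div}, the bracket of divergences equals $2r(v+Y)\log u$. The total is therefore
\[
k(k+2r)\big((2v+Y)\log u-2(H-H')\big)=0.\qedhere
\]
\end{proof}

\section{The Hitchin connection for non-abelian theta functions}\label{sec:main}

\subsection{Basic facts about the moduli space}\label{sec:facts}
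From now on $\cC\to S$ is a smooth family of connected projective curves of genus $g\geq2$ over a smooth variety, with $(g,r)\neq(2,2)$. Thus $(g-1)(r-1)\geq2$. We write $K$ for the canonical bundle along the curves, $\End^0$ for trace-free endomorphisms, and $\lambda=\det H^0\otimes(\det H^1)^{-1}$ for the determinant of cohomology. An \emph{$\SL(r)$-bundle} is a rank $r$ bundle with trivialised determinant, and $\pi:\cM\to S$ is the coarse moduli space of stable ones. We use the following standard facts.

\begin{enumerate}[(F1)]
\item The morphism $\pi$ is smooth. \'Etale locally on $\cM$ there is a universal $\SL(r)$-bundle $\cE$, unique up to local isomorphism, and its Kodaira--Spencer map identifies $T_{\cM/S}$ with $H^1(\End^0\cE)$. The stack of all $\SL(r)$-bundles on a curve is smooth and irreducible.
\item Regular functions on the geometric fibres of $\pi$ are constant, and $\pi_*\cO_\cM=\cO_S$. (Each fibre has a normal projective compactification with boundary of codimension at least two.)
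\item For a single curve, $\lambda(\cE)^{-1}$ freely generates the Picard group of the stack, and descends to a generator of the Picard group of the stable moduli space. It is isomorphic to $\lambda(\cE\otimes F)^{-1}$ for every line bundle $F$ of degree $g-1$. See \cite{dn}, and \cite[\S3]{hoffmann} for arbitrary characteristic.
\end{enumerate}

The theta line bundle $\cL$ restricts to this generator on each fibre. The canonical bundle of a fibre is $\lambda(\End^0\cE)\cong\cL^{-2r}$. Indeed, by (F3) only the exponent has to be checked. For families with trivial determinant over a projective curve, Riemann--Roch gives $\deg\lambda=-c_2$, and $c_2(\End^0\cE)=2r\,c_2(\cE)$.

By (F1) and (F2), a line bundle on $\cM$ that is trivial on the geometric generic fibre comes from $S$. So the isomorphisms $\cL\cong\lambda(\cE\otimes F)^{-1}$ and $K_{\cM/S}\cong\cL^{-2r}$ hold locally on $S$.

The next statement is proved in Appendix \ref{app}.

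\begin{proposition}\label{prop:rigid}
Let $M$ be a closed fibre of $\pi$.
\begin{enumerate}[(a)]
\item Any two regular functions on $T^*M$ Poisson-commute.
\item Every global differential operator of order at most two on $\cL^k|_M$ is a constant.
\end{enumerate}
\end{proposition}

\subsection{Two theta functions}\label{sec:two}
Replace $S$ by a small affine \'etale neighbourhood of a given point. We can then choose disjoint sections $q,x,y$ of $\cC\to S$, and line bundles $F$ and $F'=F(y-x)$ of degree $g-1$, such that on every fibre
\[
H^0(F)=H^0(F')=0,\qquad F\otimes F'\not\cong K.
\]
These conditions are open, and hold for a general $F$. We also fix a local equation $z$ of $q$, a frame of $F$ on the formal neighbourhood of $q$, generators of $F|_x$ and $F(y)|_y$, and the two isomorphisms of Section \ref{sec:facts}.

Put $W=\cE\otimes F$ and $W'=\cE\otimes F'$. They are the kernels of the restriction maps
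\begin{equation}\label{eq:restr}
W(y)\longrightarrow W(y)|_y,\qquad W(y)\longrightarrow W|_x.
\end{equation}
Both targets have trivialised determinant, so $\lambda(W')^{-1}=\lambda(W)^{-1}=\cL$. As $\chi(W)=\chi(W')=0$, the determinants of the cohomology complexes give two sections $s,s'$ of $\cL$. They are non-zero exactly on the open sets $U,U'\subset\cM$ where $W$, respectively $W'$, has no cohomology.

\begin{lemma}\label{lem:cover}
The complement of $U\cup U'$ has codimension at least two.
\end{lemma}

\begin{proof}
It suffices to treat one fibre. The sections $s,s'$ are defined on the whole stack, and are non-zero at $\cO^{r}$. The divisor $\Theta_F=\{N\in\Pic^0:H^0(N\otimes F)\neq0\}$ is irreducible and determines $F$. Hence there is an $N\in\Theta_{F'}$ outside $\Theta_F\cup\Theta_{K\otimes F^{-1}}$. At $N\oplus N^{-1}\oplus\cO^{r-2}$ we have $s'=0$ and, by Serre duality, $s\neq0$. So $s$ and $s'$ are linearly independent on the stack, and hence on the dense stable locus. By (F2), their divisors are different.

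Suppose that the divisor of $s$ or of $s'$ were a sum of two non-zero effective divisors. By (F3), one summand would be cut out by a section $t$ of $\cL^{-j}$ with $j\geq0$. Then $ts^j$ would be a non-constant function, contradicting (F2). So the two divisors have no common component.
\end{proof}

\subsection{The Kodaira--Spencer map and the Hitchin symbol}\label{sec:ks}
Let $\cC^\circ=\cC\setminus q$, which is affine. We represent classes in $H^1$ along the curves by Laurent series in $z$, modulo power series and sections over $\cC^\circ$. Serre duality is then given by the residue at $q$, denoted $\res$.

Fix a vector field $\theta$ on $S$. Choose a lift $\tilde\theta$ to $\cC^\circ$ that is tangent to $x$ and $y$, and a first order operator $\delta_F$ on $F|_{\cC^\circ}$ with symbol $\tilde\theta$. Its expansion at $q$ is
\[
\delta_F=\theta+\xi\partial_z+\gamma,\qquad \xi,\gamma\in\cO(S)((z)),
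\]
where $\theta$ acts on coefficients. The Kodaira--Spencer class $\kappa_{\cC/S}(\theta)$ is represented by $\xi\partial_z$; this fixes our sign convention. Sections of $\Omega^1_{\cM/S}$ are Higgs fields $\phi\in H^0(\End^0\cE\otimes K)$, and the Hitchin symbol $\rho^{\Hit}$ is by definition dual to $(\phi_1,\phi_2)\mapsto\tr(\phi_1\phi_2)$. So $G=\rho^{\Hit}(\kappa_{\cC/S}(\theta))$ is the map
\begin{equation}\label{eq:G}
G:\ \varphi(z)\,dz\longmapsto[\xi\varphi]\in H^1(\End^0\cE).
\end{equation}

By a \emph{chart} we mean an \'etale map $B=\Spec R\to\cM$ with a universal bundle $\cE$, together with frames of determinant one for $\cE$ along $x$, along $y$, and on the formal neighbourhood of $q$. Charts cover $\cM$. Let $X$ be a lift of $\theta$ to a chart. Since $\cC^\circ\times_SB$ is affine, $\cE$ carries there a first order operator $\delta_\cE$ with scalar symbol $(\tilde\theta,X)$. After subtracting a function, we may assume that it kills the trivialisation of $\det\cE$. At $q$ it reads
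\begin{equation}\label{eq:alpha}
\delta_\cE=X+\xi\partial_z+\alpha,\qquad\alpha\in\mathfrak{sl}_r\big(R((z))\big).
\end{equation}
We call $[\alpha]\in H^1(\End^0\cE)$ the \emph{class} of $X$. It does not depend on the choice of $\delta_\cE$.

The same construction applies to vertical fields, with $\theta$, $\tilde\theta$ and $\delta_F$ all zero, and is then the isomorphism of (F1). The classes of two lifts differ by the class of their difference. Hence every element of $H^1(\End^0\cE)$ is the class of exactly one lift of $\theta$.

\subsection{The Szeg\H{o} kernel}
On a chart over $U$, the bundle $W\boxtimes(W^*\otimes K)$ on the square of the curve has no cohomology, by the K\"unneth formula. It therefore has a unique section $\Sigma$ with a simple pole along the diagonal whose polar part is the identity. This is the \emph{Szeg\H{o} kernel}. Expand it at $(q,q)$ as
\[
\Sigma(z,w)=\left(\frac{\Id}{z-w}+a(w)+b(w)(z-w)+\cdots\right)dw,
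\]
and let $a_0$ be the trace-free part of $a$.

\begin{definition}
Let $v$ be the lift of $\theta$ with class $[-\xi a_0]$, and let
\[
H=\res\Big(\xi\tr\big(b-\tfrac12a_0^2\big)+\gamma\tr a\Big)dz.
\]
\end{definition}

\begin{lemma}
Both $v$ and $H$ are independent of the frame of $\cE$, and so descend to $U$.
\end{lemma}

\begin{proof}
A change of frame $h\in\SL(r,R[[z]])$ replaces $\Sigma$ by $h(z)\Sigma h(w)^{-1}$ and $\delta_\cE$ by $h\delta_\cE h^{-1}$. With a dot for $\partial_z$, this gives
\begin{gather*}
a\mapsto hah^{-1}+\dot hh^{-1},\qquad
b\mapsto hbh^{-1}+\dot hah^{-1}+\tfrac12\ddot hh^{-1},\\
\alpha\mapsto h\alpha h^{-1}-\xi\dot hh^{-1}-(Xh)h^{-1}.
\end{gather*}
Since $\tr(\dot hh^{-1})=0$, the series $\tr a$ is unchanged, and $\alpha+\xi a_0$ is conjugated by $h$ up to the power series $(Xh)h^{-1}$. So the condition $[\alpha+\xi a_0]=0$ that defines $v$ is preserved. Finally, $\tr(b-\frac12a_0^2)$ changes by $\frac12\partial_z\tr(\dot hh^{-1})=0$.
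\end{proof}

Near $q$ we have $W'=W$. Using the same frames and the same $\xi,\gamma$, the kernel $\Sigma'$ of $W'$ defines $a',b'$, and hence $v'$ and $H'$ on $U'$. On $U\cap U'$ write $s'=us$. The following is proved in Section \ref{sec:proof}.

\begin{theorem}\label{thm:key}
There is a function $c$ on $S$ such that, on $U\cap U'$,
\[
v'-v=G\,d\log u\qquad\text{and}\qquad\tfrac12(v+v')\log u=H-H'+c.
\]
\end{theorem}

\subsection{Existence and flatness of the connection}
We return to an arbitrary smooth base $S$.

\begin{theorem}\label{thm:exist}
Let $\cC\to S$ be a smooth family of projective curves of genus $g\geq2$, with $g\geq3$ if $r=2$, and assume $2r(r+k)\neq0$ in $\Bbbk$. Then $\cL^k$ carries exactly one projective heat operator, and its symbol is
\[
\rho=\frac1{r+k}\,\rho^{\Hit}\circ\kappa_{\cC/S}.
\]
In particular, if $\pi_*\cL^k$ is locally free, it has a unique projective connection induced by a heat operator with symbol $\rho$.
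\end{theorem}

\begin{proof}
Work first over a neighbourhood as in Section \ref{sec:two}, with a vector field $\theta$. By Theorem \ref{thm:key} and Proposition \ref{prop:glue}, the operators $D_{s,v,H}$ on $U$ and $D_{s',v',H'-c}$ on $U'$ agree on the overlap. Since $\cW(\cL^k)$ is locally free, Lemma \ref{lem:cover} shows that they extend to a section over $\cM$. Its symbols are $\theta$ and $G/(r+k)=\rho(\theta)$.

Thus the map of quasi-coherent sheaves
\[
\sigma_S:\pi_*\cW(\cL^k)/\cO_S\longrightarrow T_S,
\]
whose formation commutes with \'etale base change, is surjective. By Proposition \ref{prop:rigid}(b), a section of $\pi_*\cD^{(2)}_{\cM/S}(\cL^k)$ has order zero on every closed fibre, and hence has order zero. With (F2) this gives
\begin{equation}\label{eq:rigid}
\pi_*\cD^{(2)}_{\cM/S}(\cL^k)=\cO_S.
\end{equation}
So $\sigma_S$ is an isomorphism, and its inverse is the only projective heat operator. We have computed its symbol \'etale locally, and it is $\rho$.
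\end{proof}

\begin{theorem}\label{thm:flat}
The projective connection of Theorem \ref{thm:exist} is flat.
\end{theorem}

\begin{proof}
Locally on $S$, choose operators $D_1,D_2,D_{12}$ representing $D(\theta_1)$, $D(\theta_2)$, $D([\theta_1,\theta_2])$, and put $Q=[D_1,D_2]-D_{12}$. By the Jacobi identity, $Q$ commutes with $\cO_S$. In \'etale coordinates, the Leibniz rule expresses $Q$ as a polynomial of degree at most three in the vertical partial derivatives. Its cubic part is the fibrewise Poisson bracket of the quadratic parts of $D_1$ and $D_2$, which vanishes by Proposition \ref{prop:rigid}(a). So $Q$ has order at most two, and $Q\in\cO_S$ by \eqref{eq:rigid}.
\end{proof}

\begin{remark}
The uniqueness statement does not prescribe the symbol. Our operator is therefore the one constructed in \cite{bbmp}, whatever sign conventions are used for $\kappa_{\cC/S}$ and for Serre duality.
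\end{remark}

\section{Proof of Theorem \ref{thm:key}}\label{sec:proof}

We work on a chart over $U\cap U'$. The choices already made give frames of $W|_x$ and $W(y)|_y$, and the residue identifies $(W^*\otimes K)|_y$ with the dual of $W(y)|_y$. Letting $z,w$ also stand for points of the curve, put
\[
\Psi(z)=\Sigma(z,y),\qquad\Phi(w)=\Sigma(x,w),\qquad m=\Sigma(x,y).
\]
Thus $m$ is an $r\times r$ matrix over $R$, and the columns of $\Psi$ form the basis of $H^0(W(y))$ with polar part $\Id$ at $y$.

\subsection{Comparing the two kernels}
Since $H^1(W(y))=0$, the maps on global sections induced by \eqref{eq:restr} compute the cohomology of $W$ and $W'$. Their determinants are $s$ and $s'$. In the basis $\Psi$ their matrices are $\Id$ and $m$, so
\begin{equation}\label{eq:det}
u=\det m.
\end{equation}
The kernel $\Sigma(z,w)-\Psi(z)m^{-1}\Phi(w)$ has the same polar part as $\Sigma$ along the diagonal. Its only other poles are simple ones along $z=y$ and $w=x$, and it vanishes along $z=x$ and $w=y$. It is therefore the Szeg\H{o} kernel of $W'=W(y-x)$. That is,
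\begin{equation}\label{eq:fay}
\Psi(z)m^{-1}\Phi(w)=\Sigma-\Sigma'=\big((a-a')(w)+(b-b')(w)(z-w)+\cdots\big)dw.
\end{equation}
On the diagonal, the left side is an $\End\,\cE$-valued one-form with simple poles at $x$ and $y$, of residues $-\Id$ and $\Id$. Its trace-free part $\phi$ is thus a regular Higgs field, with expansion $(a_0-a_0')\,dz$ at $q$.

\subsection{Differentiating the determinant}
Let $\psi$ be a section of $W(y)$ over $\cC^\circ\times_SB$, with polar part $\psi|_y$ at $y$. The residue theorem for the one-form $\Phi\psi$ says that
\begin{equation}\label{eq:cauchy}
\psi|_x=m\,\psi|_y+\res(\Phi\psi).
\end{equation}
Let $X$ and $\alpha$ be as in \eqref{eq:alpha}, and put $\delta=\delta_\cE\otimes1+1\otimes\delta_F$. At $q$ we have
\[
\delta=X+A,\qquad A=\xi\partial_z+\alpha+\gamma.
\]
As $\tilde\theta$ is tangent to $x$ and $y$, the operator $\delta$ preserves $W(y)$, and induces operators $X+c_x$ on $W|_x$ and $X+c_y$ on $W(y)|_y$. The contribution of $\delta_\cE$ to the matrices $c_x,c_y$ is trace-free. So $c=\tr c_y-\tr c_x$ is a function on $S$ that depends only on $\delta_F$.

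Apply \eqref{eq:cauchy} to the columns of $\delta\Psi$. The series $X\Psi$ has no pole at $q$, so
\[
Xm+c_xm=m\,c_y+\res(\Phi\,A\Psi).
\]
Multiply by $m^{-1}$ and take the trace. By \eqref{eq:det} we have $X\log u=\tr(m^{-1}Xm)$, and therefore $X\log u=c+\res\tr\big((A\Psi)m^{-1}\Phi\big)$. By \eqref{eq:fay}, this is
\begin{equation}\label{eq:variation}
X\log u=c+\res\tr\Big(\xi(b-b')+\gamma(a-a')+\alpha(a_0-a_0')\Big)dz.
\end{equation}
The last term is the Serre pairing of $[\alpha]$ with $\phi$, so any representative of the class of $X$ may be used for $\alpha$.

\subsection{The two identities}
For vertical $X$ the same computation applies with $\xi=\gamma=c=0$, and shows that $d\log u=\phi$. By \eqref{eq:G} and the definition of $v$ and $v'$,
\[
G\,d\log u=[\xi(a_0-a_0')]=v'-v.
\]
Next take $X=\frac12(v+v')$, whose class is $[-\frac12\xi(a_0+a_0')]$. Since
\[
\tr\big((a_0+a_0')(a_0-a_0')\big)=\tr a_0^2-\tr a_0'^2,
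\]
the right side of \eqref{eq:variation} is $c+H-H'$. This proves Theorem \ref{thm:key}. \qed

\appendix

\section{Global differential operators through the Hitchin system}\label{app}

We prove Proposition \ref{prop:rigid}. Let $C$ be a single curve and $M$ its moduli space, of dimension $n=(r^2-1)(g-1)$.

\subsection{Spectral curves}
A Higgs bundle is an $\SL(r)$-bundle $E$ with a section $\phi$ of $\End^0E\otimes K$. Those with $E$ stable form $T^*M$. The characteristic polynomial of $\phi$ is a point $\beta$ of the $n$-dimensional space $\cH=\bigoplus_{i=2}^rH^0(K^i)$, and defines a spectral cover $\varpi:\widetilde C\to C$ of degree $r$.

For general $\beta$ the curve $\widetilde C$ is smooth. Indeed, $K^r$ is very ample, so it has a section $\beta_r$ with simple zeros, and the cover $t^r=\beta_r$ is smooth. As $\varpi_*\cO=\bigoplus_{i=0}^{r-1}K^{-i}$, the curve $\widetilde C$ is connected of genus $g+n$.

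By the Cayley--Hamilton theorem, a Higgs field with polynomial $\beta$ makes $E$ a torsion-free $\varpi_*\cO$-module of rank one. So these Higgs bundles correspond to the line bundles $N$ on $\widetilde C$ for which $\det\varpi_*N=\Nm(N)\otimes\det\varpi_*\cO$ is trivial (cf.\ \cite[\S3]{bnr}). The norm map is smooth, since $\Nm\circ\varpi^*=r$. Such $N$ therefore form finitely many translates of the $n$-dimensional abelian variety $P=(\ker\Nm)^0$.

\begin{lemma}\label{lem:codim}
For general $\beta$, the locus where $\varpi_*N$ is not stable has codimension at least two in each of these translates.
\end{lemma}

\begin{proof}
These Higgs bundles have finite automorphism groups, and $\dim\cH=n$. So it suffices to show that the stack of Higgs bundles with $E$ not stable has dimension at most $2n-2$. Riemann--Roch and Serre duality give
\[
h^0(\End^0E\otimes K)=n+h^0(\End^0E).
\]
Stratifying by this number, we are reduced to showing that the pairs $(E,e)$, with $E$ not stable and $e\in H^0(\End^0E)$, form a stack of dimension at most $n-2$. We bound it by adding a flag of subbundles $0=E_0\subset\dots\subset E_\ell=E$, with graded ranks $r_i>0$. Let $\fn\subset\fp\subset\End^0E$ be the subbundles of endomorphisms that lower, respectively preserve, the flag.

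If $e=0$, take $\ell=2$ and $\deg E_1\geq0$. The stack of such flagged bundles is smooth of dimension
\[
-\chi(\fp)=n+\chi\big(\Hom(E_1,E/E_1)\big)=n-r\deg E_1-r_1r_2(g-1)\leq n-2.
\]

If $e\neq0$, it is not a scalar, so its minimal polynomial $\prod_{i=1}^\ell(t-t_i)\in\Bbbk[t]$ has degree $\ell\geq2$. Take $E_i=\ker\prod_{j\leq i}(e-t_j)$. The deformations of $(E,E_\bullet,e)$ that preserve the conditions $(e-t_i)E_i\subset E_{i-1}$, with the $t_i$ fixed, are governed by the complex $[\,\cdot\,,e]:\fp\to\fn$ in degrees $0$ and $1$.

At the generic point of $C$, the $r_i$ are the parts of the partitions conjugate to the Jordan types of $e$. So the centraliser of $e$, which preserves the flag, has dimension $\sum r_i^2$. The kernel of $\fp\to\fn$ thus has rank $\sum r_i^2-1=\rk\fp-\rk\fn$, and the cokernel is torsion. Hence $\mathbb{H}^2=0$, and the deformations form a smooth stack of dimension
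\[
-\chi(\fp/\fn)=\Big(\sum r_i^2-1\Big)(g-1)=n-(g-1)\sum r_i(r-r_i)\leq n-2\ell.
\]
Letting the $t_i$ vary adds at most $\ell$, and $n-\ell\leq n-2$.
\end{proof}

\subsection{Hamiltonian vector fields}
For a vector field $X$ and a line bundle $L$ with transition functions $u_{ij}$, let $X\cup[L]\in H^1(\cO)$ be the class of the cocycle $X\log u_{ij}$. For a function $f$ on $T^*M$, let $X_f$ be its Hamiltonian vector field, with the sign for which it projects to the fibre derivative of $f$.

\begin{lemma}\label{lem:ham}
Regular functions on $T^*M$ Poisson-commute. If such a function $f$ satisfies $X_f\cup[\cL]=0$ in $H^1(T^*M,\cO)$, then $df=0$.
\end{lemma}

\begin{proof}
Let $Z$ be a translate of $P$ as in Lemma \ref{lem:codim}, and $Z^\circ\subset Z$ the stable locus. The map $Z^\circ\to T^*M$ is injective on tangent spaces, since $(E,\phi)$ determines the module $N$ also over the dual numbers. As $\beta$ and $Z$ vary, the images cover a dense open subset of $T^*M$.

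By Lemma \ref{lem:codim}, functions, one-forms and vector fields on $Z^\circ$ extend to $Z$, and so are translation invariant. In particular the Liouville form pulls back to a closed form, so $Z^\circ$ is Lagrangian. Any $f$ is constant on $Z^\circ$, so $X_f$ is tangent to $Z^\circ$. This gives the first claim, and shows that $X_f$ restricts to an invariant vector field $\eta$ on $Z$.

The pull-back of $\cL$ to $Z^\circ$ is the restriction of $\Theta=\lambda(N\otimes\varpi^*F)^{-1}$, which induces the principal polarisation of $J=\Pic^0(\widetilde C)$. The map $H^1(Z,\cO)\to H^1(Z^\circ,\cO)$ is injective, again by Lemma \ref{lem:codim}. So the hypothesis gives $\eta\cup[\Theta|_Z]=0$.

Identify $J$ with its dual, and let $i:P\to J$ be the inclusion. The map $\eta\mapsto\eta\cup[\Theta|_Z]$ is the differential of the induced polarisation $\hat\imath\circ i:P\to\widehat P$. The endomorphism $\epsilon=r-\varpi^*\Nm$ of $J$ is self-dual, because $\varpi^*$ and $\Nm$ are dual to each other \cite[\S1]{mumford}. Since $\Nm\circ\,\epsilon=0$, it factors as $\epsilon=i\circ j$. Therefore
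\[
\hat\jmath\circ\hat\imath\circ i=\epsilon\circ i=r\,i,
\]
and $\hat\imath\circ i$ has injective differential. Hence $\eta=0$, and by density $X_f=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Part (a) is contained in Lemma \ref{lem:ham}. For (b), let $Q$ be a global operator of order at most two, and put $G=\sigma_2(Q)$. For any local generator $s$ of $\cL$, write $Q$ in the trivialisation $s^k$ as the sum of $\frac12\Delta_s$, a vector field $\eta_s$ and a function. If $s'=us$, then \eqref{eq:lap} gives $\eta_{s'}-\eta_s=(r+k)\,G\,d\log u$. So the function $f(\phi)=\frac12G(\phi,\phi)$ on $T^*M$ satisfies
\[
X_f\log u=G(\phi,d\log u)=\frac{\phi(\eta_{s'})-\phi(\eta_s)}{r+k},
\]
which is a coboundary. By Lemma \ref{lem:ham} we get $df=0$, and so $G=0$.

The $\eta_s$ now form a global vector field $\eta$. By \eqref{eq:div}, the function $f(\phi)=\phi(\eta)$ satisfies
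\[
X_f\log u=\eta\log u=\frac{\dv_s\eta-\dv_{s'}\eta}{2r},
\]
again a coboundary. Hence $\eta=0$. So $Q$ is a function, and is constant by (F2).
\end{proof}

\end{document}
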